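\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\operatorname{La}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sort}{^{\downarrow}}

\title{Sperner problems in the subgroup lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider families without long chains in the lattice $L(G)$ of subgroups of a finite abelian $p$-group $G$. If $G=(\Z/p^k\Z)^n$ with $n\ge2$, then the largest families with no chain of $h+1$ subgroups are exactly the unions of $h$ middle layers. The case $h=1$ settles a conjecture of Stanley for all primes; it was known for $p$ sufficiently large in terms of $n$ and $k$. We also prove that $L(G)$ has the normalized matching property if and only if $G$ is a direct power of a cyclic group, and that it then has a symmetric chain decomposition. For all other abelian $p$-groups of even rank, $L(G)$ is not Sperner.
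\end{abstract}

\section{Introduction}

How large can a subset of a finite poset $Q$ be if it contains no chain $C_{h+1}$ of $h+1$ elements? In the language of forbidden subposet problems this number is $\La(C_{h+1},Q)$, and for $h=1$ it is the size of a largest antichain. If $Q$ is graded, then the union of its $h$ largest layers is a candidate. The poset is \textit{Sperner} if this candidate is optimal for $h=1$, and \textit{strongly Sperner} if it is optimal for every $h$. The Boolean lattice is strongly Sperner \cite{Erdos,Sperner}, and so are the lattice of divisors of an integer \cite{BTK} and the linear lattice $L_n(q)$ of subspaces of $\mathbb F_q^n$ (see the monograph \cite{Engel}). The divisors of $m$ correspond to the subgroups of $\Z/m\Z$, and the subspaces of $\mathbb F_p^n$ are the subgroups of $(\Z/p\Z)^n$. In this paper we treat their common generalization, the subgroup lattice of $(\Z/m\Z)^n$. Our starting point is the recent work of Patk\'os and Tompkins \cite{PT} on forbidden subposets in the linear lattice.

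We need some notation. Let $p$ be a prime and write $[r]_p=\frac{p^r-1}{p-1}$. A nontrivial finite abelian $p$-group has the form
\[
G=\Z/p^{\lambda_1}\Z\oplus\dots\oplus\Z/p^{\lambda_n}\Z,\qquad \lambda_1\ge\dots\ge\lambda_n\ge1.
\]
Its \textit{type} is $\lambda=(\lambda_1,\dots,\lambda_n)$ and its \textit{rank} is $\rk G=n$. It is \textit{homocyclic} if $\lambda_1=\lambda_n$. We put $N=\sum_i\lambda_i$ and $G[p^s]=\{g\in G:p^sg=0\}$. The subgroups of $G$, ordered by inclusion, form the lattice $L(G)$. Its layer $\cL_r$ consists of the subgroups of order $p^r$, and $W_r=|\cL_r|$. The lattice is self-dual, so $W_r=W_{N-r}$. The sum of the $h$ largest of the numbers $W_0,\dots,W_N$ is denoted by $\Sigma(G,h)$. We say that $B$ \textit{covers} $A$ if $A$ is a subgroup of index $p$ in $B$, and for $\A\subseteq\cL_r$ we let $\nabla\A$ be the family of subgroups that cover a member of $\A$.

Butler \cite{Butler} proved that the sequence $W_0,\dots,W_N$ is always unimodal. Even so, it is well known that $L(G)$ need not be Sperner. For $\lambda=(2,1)$ the largest layer has $p+1$ members, while the maximal cyclic subgroups form an antichain of size $2p$.

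\bigskip

We begin with a construction which shows that this failure is the rule.

\begin{theorem}\label{thm:negative}
If the sum of the $\lceil \frac n2\rceil$ smallest parts of $\lambda$ is less than $\frac N2$, then $L(G)$ is not Sperner. In particular, if $G$ has even rank and is not homocyclic, then $L(G)$ is not Sperner.
\end{theorem}

Homocyclic groups have long been expected to behave differently. The following conjecture goes back to Stanley \cite{Stanley}; see also \cite{Wang}.

\begin{conjecture}\label{conj}
For every prime $p$ and all $n,k\ge1$, the subgroup lattice of $(\Z/p^k\Z)^n$ is Sperner.
\end{conjecture}

The strongest general result that we know of is due to Wang \cite{Wang}: for all $n$ and $k$ there is a bound $p_0(n,k)$ such that the lattice is strongly Sperner whenever $p>p_0(n,k)$. We prove the conjecture for every prime, in its strong form, and we determine the extremal families.

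\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $n,k\ge1$, and let $G=(\Z/p^k\Z)^n$. Then
\[
\La(C_{h+1},L(G))=\Sigma(G,h)\qquad(1\le h\le nk+1).
\]
If $n\ge2$, then the only extremal families are the unions of $h$ middle layers.
\end{theorem}

Together, Theorems \ref{thm:negative} and \ref{thm:main} show that an abelian $p$-group of even rank has a Sperner subgroup lattice if and only if it is homocyclic.

The proof of Theorem \ref{thm:main} resembles one used in \cite{PT}, a relative of Lubell's argument \cite{Lubell}. One finds a random copy of the forbidden poset whose elements are uniformly distributed on prescribed layers, and deduces a lower bound on the sum of the missing densities. In $L_n(q)$ it is enough to move a fixed copy by a random element of the general linear group. For $n,k\ge2$ this group is no longer transitive on the layers of $L(G)$, and its orbits have very different sizes. The main task is therefore to choose the orbits at random in a consistent way.

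By a theorem of Kleitman \cite{Kleitman}, such a random chain exists exactly when a weighted form of Hall's condition holds. Following Graham and Harper \cite{GH}, we say that a graded poset has the \textit{normalized matching property} if
\begin{equation}\label{eq:NM}
\frac{|\nabla\A|}{W_{r+1}}\ge\frac{|\A|}{W_r}\qquad\text{for all }0\le r<N\text{ and }\A\subseteq\cL_r.
\end{equation}
We determine all abelian $p$-groups for which this holds.

\begin{theorem}\label{thm:NM}
The subgroup lattice of a finite abelian $p$-group $G$ has the normalized matching property if and only if $G$ is homocyclic. In this case the sequence $W_0,\dots,W_N$ is log-concave.
\end{theorem}

The subgroup lattice of an arbitrary finite abelian group is graded by the number of prime factors of the order, counted with multiplicity. A \textit{symmetric chain} in a poset with layers $0,\dots,N$ is a chain with one element in each of the layers $r,r+1,\dots,N-r$ for some $r$. Theorem \ref{thm:NM} and two classical results give the following.

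\begin{cor}\label{cor}
Let $G$ be a finite abelian group all of whose Sylow subgroups are homocyclic, for example $G=(\Z/m\Z)^n$. Then $L(G)$ has the normalized matching property, can be partitioned into symmetric chains, and is strongly Sperner.
\end{cor}

In \cite{PT}, Hall's condition is verified by counting paths of length two in the Hasse diagram. We also count such paths, namely those that go down one layer and come back up. The count defines a random walk on the orbits of each layer, and the new observation is that the walks on two consecutive layers can be run together so that one always stays below the other. Comparing two distributions through coupled Markov chains is the method of Holley \cite{Holley}, and our treatment of forbidden moves resembles the standard coupling of conservative particle systems \cite{Cocozza}.

\section{A two-level antichain}

We shall use two standard facts. The subgroups covered by $B$ are the preimages of the hyperplanes of the $\mathbb F_p$-space $B/pB$, so there are $[\rk B]_p$ of them. The subgroups covering $A$ correspond to the subgroups of order $p$ in $G/A$, so there are $[\rk (G/A)]_p$ of them.

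For $H\le G$, let $\delta(H)$ be the dimension of the image of $H$ in $G/pG\cong\mathbb F_p^n$. Then $\rk(G/H)=n-\delta(H)$. Put $c=\lceil\frac n2\rceil$. By the symmetry of the layer sizes, we can fix $m\ge \frac N2$ with $W_m=\Sigma(G,1)$. Define
\[
\A=\{A\in\cL_{m-1}:\delta(A)\ge c\},\qquad \F=\A\cup(\cL_m\setminus\nabla\A).
\]
The family $\F$ is an antichain. To estimate its size we count the complements of a fixed subspace, as is done for the two-level family in \cite{PT}.

\begin{lemma}\label{lem:complements}
Every $B\in\nabla\A$ covers at least $p^c$ members of $\A$.
\end{lemma}

\begin{proof}
Let $V=B/pB$ and let $\theta:V\to G/pG$ be the natural map. Then $\dim\theta(V)=\delta(B)\ge c$. The members of $\A$ covered by $B$ correspond to the hyperplanes $U$ of $V$ with $\dim\theta(U)\ge c$. There is at least one such hyperplane, and hence $\dim V\ge c+1$.

If $\theta$ is injective, then every hyperplane qualifies, and there are at least $[c+1]_p\ge p^c$ of them. Otherwise fix a one-dimensional subspace $K\le\ker\theta$. Every complement $U$ of $K$ in $V$ satisfies $\theta(U)=\theta(V)$, and the number of these complements is $p^{\dim V-1}\ge p^c$.
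\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Let $S$ be the sum of the $c$ smallest cyclic factors of $G$. By assumption $|S|<p^{N/2}\le p^m$, so $S$ lies in some $A\in\cL_{m-1}$. As $\delta(A)\ge\delta(S)=c$, the family $\A$ is nonempty.

Each member of $\A$ is covered by at most $[n-c]_p$ subgroups. Counting the covering pairs between $\A$ and $\nabla\A$ with the help of Lemma \ref{lem:complements}, we obtain
\[
p^c\,|\nabla\A|\le[n-c]_p\,|\A|.
\]
Since $[n-c]_p<p^{n-c}\le p^c$, it follows that $|\nabla\A|<|\A|$, and so $|\F|>W_m=\Sigma(G,1)$.

If $n$ is even and $\lambda_1>\lambda_n$, then the $\frac n2$ smallest parts have a smaller sum than the $\frac n2$ largest parts. This gives the second statement.
\end{proof}

The normalized matching property fails regardless of the parity of the rank. The next result is the `only if' part of Theorem \ref{thm:NM}.

\begin{theorem}\label{thm:notNM}
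If $G$ is not homocyclic, then \eqref{eq:NM} fails for $r=\lambda_n$.
\end{theorem}

\begin{proof}
Write $\ell=\lambda_n$, and let $n'$ be the number of parts of $\lambda$ larger than $\ell$, so $1\le n'\le n-1$. Put
\[
\D_r=\{H\in\cL_r:H[p]\le p^\ell G\}.
\]
The subgroup of order $p^\ell$ in the first cyclic factor of $G$ belongs to $\D_\ell$, so $\D_\ell\ne\emptyset$. We prove that
\begin{equation}\label{eq:growth}
|\D_{\ell+1}|\ge p^{n-1}|\D_\ell|\qquad\text{and}\qquad W_{\ell+1}<p^{n-1}W_\ell.
\end{equation}

Let $A\in\D_\ell$ have exponent $p^s$, where $1\le s\le\ell$. If $a\in A$, then $p^{\ell-1}a\in A[p]$, so $p^{\ell-1}a=p^\ell g$ for some $g\in G$. Thus $a-pg\in G[p^{\ell-1}]\le pG$, where the inclusion holds because all parts of $\lambda$ are at least $\ell$. This shows that $A\le pG$. Consequently
\[
V=\{g\in G:pg\in A\}/A
\]
is an $n$-dimensional space over $\mathbb F_p$, and $g+A\mapsto p^sg$ is a well-defined homomorphism from $V$ onto $p^{s-1}A\neq\{0\}$. At least $[n]_p-[n-1]_p=p^{n-1}$ one-dimensional subspaces of $V$ are not contained in its kernel. Each of them gives a subgroup $B$ of exponent $p^{s+1}$ that covers $A$. For such a $B$ we have $B[p^s]=A$. Hence $B$ determines $A$, and $B[p]=A[p]$ shows that $B\in\D_{\ell+1}$. The first inequality in \eqref{eq:growth} follows.

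For the second, let $Z_r$ be the number of cyclic members of $\cL_r$. Counting generators gives $Z_r=(|G[p^r]|-|G[p^{r-1}]|)/(p^r-p^{r-1})$, and in particular
\[
Z_\ell=p^{(n-1)(\ell-1)}[n]_p,\qquad Z_{\ell+1}=p^{(n-1)\ell}[n']_p.
\]
As $p[n']_p<[n]_p$, we have $pZ_{\ell+1}<p^{n-1}Z_\ell\le p^{n-1}W_\ell$. A cyclic member of $\cL_{\ell+1}$ covers one subgroup, any other member covers at least $p+1$, and a member of $\cL_\ell$ is covered by at most $[n]_p<p^n$ subgroups. Therefore
\[
(p+1)W_{\ell+1}\le[n]_pW_\ell+pZ_{\ell+1}<(p^n+p^{n-1})W_\ell,
\]
which completes the proof of \eqref{eq:growth}.

Now take $\A=\cL_\ell\setminus\D_\ell$. Every subgroup covered by a member of $\D_{\ell+1}$ is in $\D_\ell$, so $\nabla\A$ is disjoint from $\D_{\ell+1}$. By \eqref{eq:growth},
\[
\frac{|\nabla\A|}{W_{\ell+1}}\le1-\frac{|\D_{\ell+1}|}{W_{\ell+1}}<1-\frac{|\D_\ell|}{W_\ell}=\frac{|\A|}{W_\ell}.\qedhere
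\]
\end{proof}

\section{Forbidding a chain in a homocyclic group}\label{sec:positive}

Here we complete the proof of Theorem \ref{thm:NM}, and then deduce Theorem \ref{thm:main} and Corollary \ref{cor}. Until the proof of the corollary, $G=(\Z/p^k\Z)^n$ and $N=nk$.

We compare vectors in $\Z^n$ coordinatewise and denote the unit vectors by $e_1,\dots,e_n$. Let $x\sort$ be the weakly decreasing rearrangement of $x$. The $i$th largest entry of a vector is a monotone function of the vector, so
\begin{equation}\label{eq:sort}
x\le y\quad\text{implies}\quad x\sort\le y\sort.
\end{equation}
We pad the type of a subgroup with zeros to length $n$. The types occurring in $\cL_r$ then form the set
\[
\Lambda_r=\{\mu\in\Z^n:k\ge\mu_1\ge\dots\ge\mu_n\ge0,\ \mu_1+\dots+\mu_n=r\}.
\]
Let $w(\mu)$ be the number of subgroups of type $\mu$. One of them is $H_\mu=\bigoplus_{i=1}^n p^{k-\mu_i}\Z/p^k\Z$. The elementary divisor theorem, applied to the preimage in $\Z^n$, shows that every subgroup of type $\mu$ is the image of $H_\mu$ under an automorphism of $G$. Thus $\operatorname{GL}_n(\Z/p^k\Z)$ is transitive on the subgroups of each type.

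The first lemma is a classical count (see \cite[Chapter II]{Macdonald}), and we include its short proof. It is stated in terms of a coordinate that jumps and is then sorted back into place. Random walks of this kind appear in $p$-adic random matrix theory; see Van Peski \cite{VanPeski}.

\begin{lemma}\label{lem:covers}
Let $A\le G$ have type $\mu$.
\begin{enumerate}
\item The subgroups covered by $A$ can be split into classes indexed by the $i$ with $\mu_i>0$, so that class $i$ consists of $p^{i-1}$ subgroups of type $(\mu-e_i)\sort$.
\item The subgroups covering $A$ can be split into classes indexed by the $j$ with $\mu_j<k$, so that class $j$ consists of $p^{n-j}$ subgroups of type $(\mu+e_j)\sort$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\langle a_1\rangle\oplus\dots\oplus\langle a_s\rangle$, where $a_i$ has order $p^{\mu_i}>1$. The subgroups covered by $A$ are the kernels of the nonzero homomorphisms $f:A\to\mathbb F_p$, and the kernel determines $f$ up to a scalar. Put $\ker f$ in class $i$ if $i$ is the largest index with $f(a_i)\ne0$, and scale $f$ so that $f(a_i)=1$. The values $f(a_1),\dots,f(a_{i-1})$ are arbitrary, so the class has $p^{i-1}$ members.

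For $t<i$, choose an integer $b_t$ representing $f(a_t)$. Since $\mu_t\ge\mu_i$, there is an automorphism of $A$ that sends $a_t$ to $a_t-b_ta_i$ for all $t<i$ and fixes the other generators. It maps the subgroup generated by $pa_i$ and all $a_t$ with $t\ne i$ into $\ker f$. Both subgroups have index $p$ in $A$, so they are isomorphic, and $\ker f$ has type $(\mu-e_i)\sort$.

For the second statement, take orthogonal complements with respect to the form $\sum_ix_iy_i$ on $G$. This is an order-reversing involution of $L(G)$ which turns type $\mu$ into type $(k-\mu_n,\dots,k-\mu_1)$. Now apply the first statement to $A^\perp$, with $i=n+1-j$.
\end{proof}

For $1\le i,j\le n$ we define a map $T_{ij}:\Lambda_r\to\Lambda_r$. It lowers the $i$th coordinate and then raises the $j$th, and the whole move is cancelled if either step leaves the range $[0,k]$. Formally, writing $\mu'=(\mu-e_i)\sort$, we set
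\[
T_{ij}(\mu)=\begin{cases}
(\mu'+e_j)\sort,&\text{if }\mu_i>0\text{ and }\mu'_j<k,\\
\mu,&\text{otherwise.}
\end{cases}
\]
The \textit{walk on $\Lambda_r$} is the Markov chain which at each step applies $T_{ij}$ with probability
\[
\rho_{ij}=\frac{p^{i-1}p^{n-j}}{[n]_p^2}.
\]
These numbers sum to $1$, and they depend neither on $r$ nor on the current state.

\begin{lemma}\label{lem:stationary}
The distribution $w(\mu)/W_r$ is stationary for the walk on $\Lambda_r$.
\end{lemma}

\begin{proof}
Let $\mu,\tau\in\Lambda_r$ be distinct, and let $K(\mu,\tau)$ be the probability of a step from $\mu$ to $\tau$. Consider the triples $(A,X,B)$ in which $A$ has type $\mu$, $B$ has type $\tau$, and both cover $X$. Choosing $A$, $X$ and $B$ in this order and using Lemma \ref{lem:covers}, we see that their number is
\[
w(\mu)\sum_{(i,j):\,T_{ij}(\mu)=\tau}p^{i-1}p^{n-j}=[n]_p^2\,w(\mu)K(\mu,\tau).
\]
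Choosing them in the opposite order gives $[n]_p^2\,w(\tau)K(\tau,\mu)$. Hence $w(\mu)K(\mu,\tau)=w(\tau)K(\tau,\mu)$. This also holds for $\mu=\tau$, and summing over $\mu$ proves the lemma.
\end{proof}

For $0\le r<N$, put
\[
\Omega_r=\{(\mu,\nu)\in\Lambda_r\times\Lambda_{r+1}:\mu\le\nu\}.
\]
The two members of such a pair differ by $1$ in exactly one coordinate. The next lemma is the key step. It says that their order survives even when a move is cancelled for only one of them.

\begin{lemma}\label{lem:monotone}
If $(\mu,\nu)\in\Omega_r$, then $(T_{ij}(\mu),T_{ij}(\nu))\in\Omega_r$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\mu'=(\mu-e_i)\sort$ and $\nu'=(\nu-e_i)\sort$.

Suppose first that $\mu_i=0$, so that $T_{ij}(\mu)=\mu$. If $\nu_i=0$, then $T_{ij}(\nu)=\nu$. If $\nu_i>0$, then $\nu=\mu+e_i$ and $\nu'=\mu$, so $T_{ij}(\nu)$ is either $\nu$ or $(\mu+e_j)\sort$. In all these cases $T_{ij}(\nu)\ge\mu$, by \eqref{eq:sort}.

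Now suppose that $\mu_i>0$. Then $\nu_i>0$, and \eqref{eq:sort} gives $\mu'\le\nu'$. So $\mu'$ and $\nu'$ also differ by $1$ in exactly one coordinate. There are three cases.
\begin{itemize}
\item If $\mu'_j=\nu'_j=k$, then both moves are cancelled and the pair is unchanged.
\item If $\nu'_j<k$, then both moves are made, and $(\mu'+e_j)\sort\le(\nu'+e_j)\sort$ by \eqref{eq:sort}.
\item If $\mu'_j<\nu'_j=k$, then $\mu'+e_j=\nu'$, and hence $T_{ij}(\mu)=\nu'\le\nu=T_{ij}(\nu)$.\qedhere
\end{itemize}
\end{proof}

We can therefore define the \textit{walk on $\Omega_r$}, which with probability $\rho_{ij}$ applies $T_{ij}$ to both members of the pair.

\begin{lemma}\label{lem:irreducible}
The walk on $\Omega_r$ is irreducible.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $x\in\Z^n$ with coordinate sum $r$ such that $x$ and $x+e_1$ both lie in $[0,k]^n$. The map
\[
\psi(x)=\bigl(x\sort,(x+e_1)\sort\bigr)
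\]
sends $\Gamma$ onto $\Omega_r$. Any two members of $\Gamma$ are joined within $\Gamma$ by steps of the form $x\to y=x-e_a+e_b$ with $a\ne b$: one repeatedly moves a unit from a coordinate that is above its target to one that is below its target. So it is enough to show that, for each such step, some $T_{ij}$ takes $\psi(x)$ to $\psi(y)$.

For $z\in\Z^n$, fix a permutation of the coordinates that puts $z+\frac12e_1$ in weakly decreasing order. Rounding down and up shows that this permutation sorts both $z$ and $z+e_1$. Let $\pi_z(a)$ be the position to which it sends coordinate $a$. Set
\[
z=x-e_a,\qquad i=\pi_x(a),\qquad j=\pi_z(b),
\]
and write $(\mu,\nu)=\psi(x)$. Then $\nu_i\ge\mu_i=x_a=y_a+1>0$. Lowering the $i$th coordinates and sorting gives $\mu'=z\sort$ and $\nu'=(z+e_1)\sort$. Next,
\[
\mu'_j\le\nu'_j=(z+e_1)_b=(y+e_1)_b-1<k.
\]
Thus neither move is cancelled. The resulting pair is $\bigl((z+e_b)\sort,(z+e_1+e_b)\sort\bigr)=\psi(y)$.
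\end{proof}

We now have a substitute for the transitivity of the general linear group on the layers of $L_n(q)$.

\begin{lemma}\label{lem:chain}
There is a random maximal chain $X_0<X_1<\dots<X_N$ in $L(G)$ such that $X_r$ is uniformly distributed on $\cL_r$ for every $r$, and every maximal chain occurs with positive probability.
\end{lemma}

\begin{proof}
Fix $0\le r<N$. By Lemma \ref{lem:irreducible}, the walk on $\Omega_r$ has a stationary distribution $\sigma$ that is positive everywhere. The two members of the pair perform the walks on $\Lambda_r$ and on $\Lambda_{r+1}$, so the marginals of $\sigma$ are stationary for these walks. Both projections of $\Omega_r$ are surjective. Hence these two walks are irreducible as well, and each has only one stationary distribution. By Lemma \ref{lem:stationary}, the marginals of $\sigma$ are $w(\mu)/W_r$ and $w(\nu)/W_{r+1}$.

Pick $(\mu,\nu)$ according to $\sigma$. Then pick $(A,B)$ uniformly among the pairs in which $A$ has type $\mu$, $B$ has type $\nu$, and $B$ covers $A$. The set of these pairs contains $(H_\mu,H_\nu)$ and is invariant under $\operatorname{GL}_n(\Z/p^k\Z)$. So, given $(\mu,\nu)$, each of $A$ and $B$ is uniform among the subgroups of its type. It follows that $A$ is uniform on $\cL_r$ and $B$ is uniform on $\cL_{r+1}$. By Lemma \ref{lem:covers} and \eqref{eq:sort}, the types of any covering pair between these layers form a member of $\Omega_r$. Thus every such pair has a positive probability, which we denote by $\phi_r(A,B)$.

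Finally, let $X_0=\{0\}$. Given $X_0,\dots,X_r$ with $X_r=A$, let $X_{r+1}=B$ with probability $W_r\,\phi_r(A,B)$. By induction on $r$, this chain has both required properties.
\end{proof}

The same chain controls the sizes of the layers.

\begin{lemma}\label{lem:logconcave}
For $1\le r\le N-1$ we have $W_r^2\ge W_{r-1}W_{r+1}$. If $n\ge2$, then the inequality is strict, and $W_0<W_1<\dots<W_{\lfloor N/2\rfloor}$.
\end{lemma}

\begin{proof}
Let $u(H)$ be the number of subgroups covering $H$, and let $d(H)$ be the number of subgroups covered by $H$. If $H$ has type $\mu$, then Lemma \ref{lem:covers} gives
\[
u(H)=\bigl[\,|\{j:\mu_j<k\}|\,\bigr]_p,\qquad d(H)=\bigl[\,|\{i:\mu_i>0\}|\,\bigr]_p.
\]
So $u$ is weakly decreasing and $d$ is weakly increasing along every maximal chain. Let $u_r$ and $d_r$ be their averages over $\cL_r$. Taking expectations along the chain of Lemma \ref{lem:chain}, we get $u_{r-1}\ge u_r$ and $d_r\le d_{r+1}$. Counting covering pairs gives $W_ru_r=W_{r+1}d_{r+1}$, and therefore
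\begin{equation}\label{eq:ratios}
\frac{W_r}{W_{r-1}}=\frac{u_{r-1}}{d_r}\ge\frac{u_r}{d_{r+1}}=\frac{W_{r+1}}{W_r}.
\end{equation}

Let $n\ge2$. If $r\ge k$, then some type in $\Lambda_r$ has a part equal to $k$. Lowering this part gives a covering pair on which $u$ is not constant. The pair lies on the random chain with positive probability, so $u_{r-1}>u_r$. If $r<k$, then the types $(r,0,\dots,0)$ and $(r,1,0,\dots,0)$ show in the same way that $d_r<d_{r+1}$. Hence \eqref{eq:ratios} is strict. For $0\le r<\frac{N-1}2$, strictness and symmetry give
\[
\frac{W_{r+1}}{W_r}>\frac{W_{N-r}}{W_{N-r-1}}=\frac{W_r}{W_{r+1}},
\]
that is, $W_r<W_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NM}]
Let $G$ be homocyclic and $\A\subseteq\cL_r$. For the chain of Lemma \ref{lem:chain}, $X_r\in\A$ implies $X_{r+1}\in\nabla\A$. Comparing the probabilities of these two events gives \eqref{eq:NM}. Log-concavity was shown in Lemma \ref{lem:logconcave}, and the converse is Theorem \ref{thm:notNM}.
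\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A union of $h$ layers contains no $C_{h+1}$, so only the upper bound needs proof. Let $\F\subseteq L(G)$ contain no $C_{h+1}$, and let
\[
x_r=\frac{|\cL_r\setminus\F|}{W_r}
\]
be its missing densities. At least $N+1-h$ members of any maximal chain are missing from $\F$. Taking expectations in Lemma \ref{lem:chain}, we obtain
\begin{equation}\label{eq:missing}
\sum_{r=0}^Nx_r\ge N+1-h.
\end{equation}
Let $I$ be the index set of $h$ largest layers, and put $M=\min_{r\in I}W_r$. Since $0\le x_r\le1$,
\begin{align*}
|L(G)\setminus\F|&=M\sum_{r=0}^Nx_r+\sum_{r\in I}(W_r-M)x_r-\sum_{r\notin I}(M-W_r)x_r\\
&\ge M(N+1-h)-\sum_{r\notin I}(M-W_r)=\sum_{r\notin I}W_r.
\end{align*}
Thus $|\F|\le\Sigma(G,h)$.

Suppose that $n\ge2$ and that equality holds. Then $\F$ contains all layers of size greater than $M$ and is disjoint from all layers of size less than $M$. Also, \eqref{eq:missing} is an equality. As every maximal chain has positive probability, every maximal chain contains exactly $h$ members of $\F$. By Lemma \ref{lem:logconcave}, the layers indexed by $I$ are $h$ middle layers, and at most two layers have size $M$. If all layers of size $M$ are indexed by $I$, then $\F=\bigcup_{r\in I}\cL_r$ and we are done.

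Otherwise the layers of size $M$ are $\cL_r$ and $\cL_{N-r}$ for some $r<\frac N2$, and every maximal chain contains exactly one member of $\F$ from these two layers. Consequently, two members of $\cL_r$ with a common cover are either both in $\F$ or both outside $\F$. We claim that the same is true of any two distinct $A,A'\in\cL_r$. Choose $X$ covered by $A$ with $A\cap A'\le X$, and choose $Y\le A'$ covering $A\cap A'$. Since $X\cap Y=A\cap Y=A\cap A'$, the subgroup $A''=X+Y$ lies in $\cL_r$, and $A+Y$ covers both $A$ and $A''$. Moreover, $A''\cap A'$ contains $Y$, so it is larger than $A\cap A'$. The claim follows by repeating this step.

Hence $\F\cap\cL_r$ is either all of $\cL_r$ or empty. Accordingly, $\F\cap\cL_{N-r}$ is empty or all of $\cL_{N-r}$. In both cases $\F$ is a union of $h$ middle layers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lattice $L(G)$ is the direct product of the subgroup lattices of the Sylow subgroups of $G$. Harper \cite{Harper} and Hsieh and Kleitman \cite{HK} proved that if two graded posets have the normalized matching property and log-concave layer sizes, then so does their product. By Theorem \ref{thm:NM}, $L(G)$ has both properties. In particular its layer sizes are unimodal, and they are symmetric by duality.

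Griggs \cite{Griggs} proved that a graded poset with the normalized matching property and symmetric, unimodal layer sizes can be partitioned into symmetric chains. A $C_{h+1}$-free family has at most $\min\{h,|C|\}$ members on each chain $C$ of such a partition, and a union of $h$ middle layers has exactly this many. So $L(G)$ is strongly Sperner.
\end{proof}

\noindent\textbf{Remark.} Section \ref{sec:positive} applies equally to the submodules of $(\mathcal O/\mathfrak m^k)^n$, where $\mathcal O$ is a discrete valuation ring with maximal ideal $\mathfrak m$ and residue field $\mathbb F_q$. One only replaces $p$ by $q$ in the counts. This covers the lattice of invariant subspaces of a nilpotent matrix over $\mathbb F_q$ with $n$ Jordan blocks of size $k$, which for $k=1$ is $L_n(q)$.

The assumption of even rank in the second statement of Theorem \ref{thm:negative} cannot be dropped. If $\lambda=(2,1,1)$, then a perfect matching between the points and lines of the projective plane on $G[p]$ matches $\cL_1$ into $\cL_2$. By duality $\cL_3$ can also be matched into $\cL_2$, so $L(G)$ is a union of $W_2$ chains and is Sperner. We have not determined which non-homocyclic groups of odd rank have this property.

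\bigskip

\noindent\textbf{AI declaration}: The proofs and the text of this paper were produced by Claude, an AI model.

\end{document}
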